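\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Kset}{\mathbb{K}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Av}{\mathit{Av}}
\newcommand{\lead}{\operatorname{lead}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Approximating the Termination Probability of One-Counter\\
Markov Chains with Polynomial Weights}
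\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-counter Markov chain with polynomial weights has finitely many control
states and one unbounded counter, and its transition probabilities are rational
functions of the counter value. These chains are the level-dependent
quasi-birth-death processes with rational rates. They include retrial queues
and stochastic reaction networks with one unbounded species.

Whether such a chain terminates almost surely was known to be decidable for a
single control state, and under an irreducibility assumption on the dynamics of
the control states. To our knowledge, the general problem was open, and so was
the computability of the termination probability.

We settle both problems. For every such chain and every regular target set, we
can approximate the probability of reaching the target to any precision and
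decide whether it equals~$1$. When a finite target is reached almost surely, we
can also decide whether the expected time to reach it is finite, and if so
approximate it. Hence decisiveness is decidable. For irreducible chains in
continuous time, explosion, recurrence and positive recurrence are decidable,
and the stationary distribution is computable.

The proof extends the martingale technique of Br\'azdil, Bro\v{z}ek, Etessami
and Ku\v{c}era, who correct the counter by one constant per control state,
obtained from a linear program. We attach a formal series to each control
state, obtained from a linear system of recurrences. An averaging argument
shows that the resulting supermartingales detect every way of escaping to
infinity.
\end{abstract}

\section{Introduction}

Probabilistic automata with one counter are among the simplest infinite-state
stochastic models, and they coincide with the quasi-birth-death processes
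(QBDs) of queueing theory~\cite{EWY08}. Most of their algorithmic theory
assumes that transition probabilities do not depend on the value of a positive
counter. Many applications violate this assumption. In a retrial queue with $n$
waiting customers, retrials occur at a rate proportional to $n$. In a chemical
reaction network, the rate of a reaction is a polynomial in the numbers of
molecules. Such systems are modelled by \emph{level-dependent} QBDs.

We study \emph{rational one-counter Markov chains (ROC-MCs)}. A configuration
consists of a control state and a counter value $n\ge 0$. A transition changes
the control state and changes the counter by at most one. Except at finitely
many counter values, its probability is a rational function of $n$. This is the
model obtained by giving each transition a polynomial weight and normalizing.

The central event is \emph{termination}, that is, reaching counter value $0$,
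or more generally a given target set. The \emph{quantitative} problem is to
approximate its probability. The \emph{qualitative} problem is to decide
whether this probability is~$1$. A related qualitative property is
\emph{decisiveness}~\cite{ABM07}, which says that almost every run reaches
either the target or a configuration from which the target is unreachable.
For a decisive chain, unfolding the runs gives converging lower and upper
bounds on the probability. In general, unfolding does not tell us how much of
the unresolved probability will ever return from high counter values.

Finkel, Haddad and Ye~\cite{FHY23} studied decisiveness for counter machines
with configuration-dependent weights. They proved it undecidable for one
counter with arbitrary computable weights, and for Petri nets with polynomial
weights. For one counter and polynomial weights they proved it decidable in two
cases: when there is one control state, and when the control state on its own
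evolves as an irreducible Markov chain that does not depend on the counter.
We know of no earlier solution of either the qualitative or the quantitative
problem for general ROC-MCs.

\textbf{Our contribution.}
We solve both problems without any structural assumption. Our \emph{main
result} (Theorem~\ref{thm:main}) is the following.

\begin{trivlist}\it
\item There are algorithms that, given a ROC-MC, an initial configuration and a
regular set $T$ of target configurations,
\begin{itemize}
\item approximate the probability of reaching $T$ within any given $\eps>0$;
\item decide whether $T$ is reached almost surely; and
\item if $T$ is finite and is reached almost surely, decide whether the
expected cost of reaching $T$ is finite, and approximate it when it is.
\end{itemize}
\end{trivlist}

It follows that decisiveness is decidable, and that irreducible continuous-time
QBDs with rational rates can be classified effectively
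(Corollary~\ref{cor:main}). These are computability results, and we do not give
complexity bounds.

Our starting point is the method of Br\'azdil, Bro\v{z}ek, Etessami and
Ku\v{c}era~\cite{BBEK13} for one-counter MDPs and games with constant
probabilities. They solve a linear program to find a drift $x>0$ and a constant
$z_q$ for each control state $q$, such that the counter plus $z_q$ minus $x$
times the elapsed time is a submartingale. This yields a computable counter
value $N$ above which termination is essentially decided. What remains is a
finite-state problem.

We follow the same plan, but constants $z_q$ no longer suffice. The control
states may communicate with probabilities that tend to zero, at several
different speeds. Appendix~\ref{app:example} gives two chains with two control
states and the same limiting probabilities. One terminates almost surely. The
other terminates with probability of order $1/n$ from counter value $n$, so no
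exponential tail bound holds.

We therefore attach to each control state a \emph{formal series} in real powers
of $n$ and in $\log n$, possibly multiplied by an exponential factor. The
martingale condition becomes a linear system of recurrences, whose formal
solutions can be computed. There are two things to prove. First, a positive
formal solution, which may be a divergent series, can be truncated and
corrected so that it becomes a true supermartingale with computable constants.
Second, these supermartingales account for almost all runs on which the counter
tends to infinity. For the second claim we take the unknown return
probabilities, expand them asymptotically, and average out the oscillating
terms. Non-negativity guarantees that the result is a positive formal solution.
We never need to know which solution it is.

\textbf{Related work.}
For constant probabilities, termination was analyzed in~\cite{EWY08}, and
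martingales with state-dependent corrections were used in~\cite{BKK11} before
being extended to MDPs and games in~\cite{BBEK13}.

Criteria for recurrence in terms of supermartingales go back to
Foster~\cite{Foster53} and Lamperti~\cite{Lamperti60}. Georgiou and
Wade~\cite{GW14} and Lo and Wade~\cite{LW17} gave explicit criteria for chains
with several control states, assuming that the transition matrix of the control
states converges to an irreducible matrix. Xu, Hansen and Wiuf~\cite{XHW23}
classified continuous-time chains with polynomial rates and one control state.
Numerical methods for stationary distributions assume positive recurrence, and
their error bounds typically use a Lyapunov function or moment bound that must
be found separately~\cite{BT95,DSSW11,KTSB21}. Sufficient conditions for
approximating reachability probabilities in chains that are not decisive appear
in~\cite{FHY23b,BBH24}.

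We use the Birkhoff--Trjitzinsky theory of linear recurrences as a black box.
The principle that oscillating terms cannot dominate a non-negative sequence is
classical; see~\cite{BG07} for recurrences with constant coefficients. Deciding
whether a \emph{given} solution of a recurrence with polynomial coefficients is
positive is a notoriously hard problem~\cite{KKL21}. We avoid it, because we
only ask whether \emph{some} formal solution is positive.

\section{Preliminaries}

\begin{definition}
A \emph{rational one-counter Markov chain (ROC-MC)} $\A$ is a Markov chain on
$Q\times\Nset$, where $Q$ is a finite set of \emph{control states}. The second
coordinate of a \emph{configuration} $(q,n)$ is its \emph{level}. All
transitions have the form $(q,n)\to(r,n+k)$ with $k\in\{-1,0,1\}$. The chain is
specified by an integer $\ell\geq1$ and
\begin{itemize}
\item a table of rational probabilities for the transitions from levels $n<\ell$;
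\item functions $P_{q,k,r}\in\Qset(n)$, where $P_{q,k,r}(n)$ is the probability
of $(q,n)\to(r,n+k)$ for $n\ge\ell$.
\end{itemize}
\end{definition}

By increasing $\ell$ we may assume that each $P_{q,k,r}$ is either identically
zero or positive on $[\ell,\infty)$. Counter updates of absolute value at most
$J$ are covered as well: write the counter as $Jn+j$ and store $j$ in the
control state. We write $X_0,X_1,\dots$ for the run, and $\Prb_x$, $\Exp_x$ for
probability and expectation when $X_0=x$.

\paragraph{Targets and Costs}
A set $T$ of configurations is \emph{regular}, with \emph{period} $m$, if for
large $n$ membership of $(q,n)$ depends only on $q$ and $n \bmod m$. Let
$\Reach_T$ be the event of visiting $T$, and let $\Av(T)$ be the set of
configurations from which $T$ is unreachable. The chain is \emph{decisive} from
$x$ with respect to $T$ if $\Prb_x(\Reach_{T\cup\Av(T)})=1$. A \emph{cost
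function} $c$ assigns a positive number to each configuration. It is given by a
rational table below level $\ell$ and by rational functions from level $\ell$
on. The cost of reaching $T$ is the sum of $c(X_t)$ over all times $t$ before
the first visit to $T$.

The transitions of positive probability form a one-counter automaton, so
standard results on pushdown systems apply.

\begin{fact}[see \cite{BEM97}]\label{fact:reg}
Let $T$ be regular. Then $\Av(T)$ is regular, and so is the set of
configurations reachable from a given configuration without an earlier visit to
$T$. Both sets can be computed.
\end{fact}

\paragraph{Components and Refinements}
The \emph{control graph} has an edge from $q$ to $r$ with \emph{effect} $k$
whenever $P_{q,k,r}\ne0$. A \emph{component} is a strongly connected component
of this graph. It is \emph{inert} if no edge leaves it and none of its cycles
has negative total effect.

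The \emph{refinement} $\A_m$ has control states $Q\times\Zset_m$. It behaves
like $\A$ and also adds each counter update to the second coordinate. A
configuration $((q,j),n)$ is \emph{aligned} if $n\equiv j \pmod m$. Transitions
preserve both being aligned and not being aligned. From every configuration,
aligned or not, the run of $\A_m$ projects to a run of $\A$ with the correct
distribution. For a function $u$ on configurations of $\A$, put
\[
u^\sharp((q,j),n)=\begin{cases} m\cdot u(q,n)&\text{if } n\equiv j \pmod m,\\
0&\text{otherwise.}\end{cases}
\]

\paragraph{Recurrence Operators}
Equations and inequalities between sequences are meant for all sufficiently
large $n$, unless a range is given. Let $\sigma$ be the shift,
$(\sigma u)(n)=u(n+1)$. Let $\D$ be the ring of finite sums
$\sum_{k\in\Zset}a_k(n)\sigma^k$ with $a_k\in\Qset(n)$. This ring is a left and
right Euclidean domain. Hence finitely many non-zero operators have computable
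non-zero common left and right multiples, and $\D$ has a skew field of
fractions~\cite{Ore33}. A sequence is \emph{P-recursive} if it is annihilated
by a non-zero element of $\D$. P-recursive sequences are closed under sums,
products and the action of $\D$. They include rational functions and periodic
sequences.

For $S\subseteq Q$, let $L_S$ be the $S\times S$ matrix over $\D$ given by
\[
(L_Su)(q,n)\;=\;u(q,n)-\sum_{r\in S}\sum_{k}P_{q,k,r}(n)\,u(r,n+k).
\]
In particular, $(L_S\one)(q,n)$ is the probability of leaving $S$ in one step.

\begin{fact}\label{fact:super}
Let $n_1\ge\ell$, and let $\tau$ be the first time at which the run leaves $S$
or is at level $n_1$. Let $\varphi\geq0$ be defined on $S\times\{n\ge n_1\}$,
and extend it by $0$ outside $S$. If $L_S\varphi\ge g\ge0$ at all levels above
$n_1$, then for all $x\in S\times\{n\ge n_1\}$,
\[
\varphi(x)\;\ge\;\Exp_x\Big[\sum_{t<\tau}g(X_t)+\varphi(X_\tau)\one_{\tau<\infty}\Big].
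\]
\end{fact}

Indeed, $\varphi(X_{t\wedge\tau})+\sum_{i<t\wedge\tau}g(X_i)$ is a non-negative
supermartingale, and Fatou's lemma applies.

\paragraph{Formal Series}
A \emph{scale} $E$ and a \emph{character} $\chi$ are sequences of the form
\[
E(n)=(n!)^{\kappa}\rho^{\,n}\exp\Big(\sum_\xi a_\xi n^{\xi}\Big),
\qquad
\chi(n)=\zeta^{\,n}\exp\Big(\ii\theta\log n+\ii\sum_\xi a'_\xi n^{\xi}\Big).
\]
Here $\kappa\in\Qset$, $\rho>0$, $|\zeta|=1$, the numbers $\theta,a_\xi,a'_\xi$
are real, and the sums range over finitely many rationals $0<\xi<1$. Of two
distinct scales, one exceeds the other by more than every power of $n$. The
ratios $E(n\pm1)/E(n)$ and $\chi(n\pm1)/\chi(n)$ are convergent Laurent series
in $n^{-1/p}$ for some integer $p$.

Let $\Kset$ be the space of formal sums $\sum c_{\alpha,h}\,n^\alpha\log^hn$,
with $c_{\alpha,h}$ and $\alpha$ real and $h\in\Nset$, in which only finitely
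many terms have $\alpha$ above any given bound. The ring $\D$ acts on $E\Kset$
by expanding term by term. For non-zero $y\in E\Kset$, let $\lead y$ be the
fastest growing monomial $E(n)\,n^\alpha\log^hn$ that occurs in $y$. We call
$\alpha$ the \emph{order} of $y$, and we write $y>0$ if the coefficient of
$\lead y$ is positive. Shifts, sums, and multiplication by eventually positive
rational functions preserve positivity.

The following is the theorem of Birkhoff and Trjitzinsky~\cite{BT33}. See
\cite{WZ85} for an exposition, \cite{Immink91,PS97} for modern proofs, and
\cite{Kauers23} for the algorithm.

\begin{fact}\label{fact:BT}
Let $\Lambda=\sum_{i=0}^ka_i\sigma^i\in\D$ with $a_0a_k\neq0$. The equation
$\Lambda y=0$ has $k$ linearly independent formal solutions $y_j=E_j\chi_js_j$,
where $E_j$ is a scale, $\chi_j$ is a character and
$s_j\in\Kset\otimes\mathbb{C}$, with the following properties.
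\begin{enumerate}
\item Every solution in $E\Kset$ is a linear combination of those $y_j$ for
which $E_j=E$ and $\chi_j=1$.
\item The complex sequences that satisfy $\Lambda u=0$ for large $n$ have a
basis $u_1,\dots,u_k$ such that $s_j$ is an asymptotic expansion of
$u_j/(E_j\chi_j)$.
\item The $y_j$ can be chosen with algebraic constants, and they can be
computed from $\Lambda$ to any order.
\end{enumerate}
\end{fact}

Let $b\in\Qset(n)^S$. A \emph{formal solution} of $L_SF=b$ is a vector
$F\in(E\Kset)^S$ that satisfies this equation, where we require $E=1$ unless
$b=0$. It is \emph{positive} if $F_q>0$ for every $q\in S$.

\section{Main Result}

\begin{theorem}[Main]\label{thm:main}
There are algorithms that, given a ROC-MC $\A$, a configuration $x_0$ and a
regular set $T$, do the following.
\begin{enumerate}
\item Given a rational $\eps>0$, compute a rational $\nu$ with
$|\Prb_{x_0}(\Reach_T)-\nu|\le\eps$.
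\item Decide whether $\Prb_{x_0}(\Reach_T)=1$.
\item If $T$ is finite and $\Prb_{x_0}(\Reach_T)=1$, decide for a given cost
function whether the expected cost of reaching $T$ is finite, and if so compute
it within any given $\eps>0$.
\end{enumerate}
\end{theorem}

We first describe the main steps. For $n\geq\ell$, let
\[
f(q,n)=\Prb_{(q,n)}(\text{the run ever leaves the component of $q$ or visits level $\ell$}).
\]
Call $q$ \emph{divergent} if $f(q,n)\to0$ as $n\to\infty$. From a divergent
state and a high level, the run is unlikely ever to come back.
Section~\ref{sec:mart} shows how to obtain supermartingales from formal
solutions. Section~\ref{sec:N} uses them to compute the divergent states,
together with a level $N$ above which $f\le\eps$ in these states
(Lemma~\ref{lem:N}). It also shows that almost every run whose level tends to
infinity visits divergent states infinitely often (Lemma~\ref{lem:visit}).
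Expected costs are treated in Section~\ref{sec:cost}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first two parts we may assume that $T$ is finite. Indeed, if $T$ has
period $m$, pass to $\A_m$, where at high levels $T$ is described by a set of
control states. Let every configuration of $T$ move to a fresh state that
counts down to $0$, and take the end of this countdown as the new target. We
also raise $\ell$ so that $T$ lies below level $\ell$.

For part 1, the algorithm proceeds as follows.
\begin{enumerate}
\item Compute $\Av(T)$ by Fact~\ref{fact:reg}.
\item Compute the set $W$ of divergent states, and $N\geq\ell$ such that
$f(q,n)\le\eps/2$ for all $q\in W$ and $n\ge N$, by Lemma~\ref{lem:N}.
\item Let $Z=T\cup\Av(T)\cup\{(q,n)\mid q\in W,\ n\ge N\}$. Unfold the chain
from $x_0$, stopping each path at its first visit to $Z$, until the paths that
have not stopped have total probability at most $\eps/2$.
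\item Return the total probability $\nu$ of the paths that have stopped in $T$.
\end{enumerate}
Step 3 halts, because $Z$ is reached almost surely. To see this, note that a
run whose level does not tend to infinity visits some configuration infinitely
often. Either this configuration is in $\Av(T)$, or the run almost surely
visits $T$. A run whose level tends to infinity almost surely visits $Z$ by
Lemma~\ref{lem:visit}. From any configuration in $Z\setminus T$, the
probability of reaching $T$ is at most $\eps/2$. Thus
$\nu\le\Prb_{x_0}(\Reach_T)\le\nu+\eps$.

For part 2, take $\eps=1$ in the definition of $Z$. If some configuration of
$Z\setminus T$ is reachable from $x_0$ without an earlier visit to $T$, then
$T$ is missed with positive probability. Otherwise $T$ is reached almost
surely, because $Z$ is. The condition is decidable by Fact~\ref{fact:reg}.

Part 3 is Lemma~\ref{lem:cost}.
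\end{proof}

A \emph{continuous-time ROC-MC} is defined in the same way, with rates in place
of probabilities and with a positive total rate $\lambda(x)$ in every
configuration $x$.

\begin{corollary}\label{cor:main}
Decisiveness of a ROC-MC with respect to a regular set is decidable. For an
irreducible continuous-time ROC-MC, it is decidable whether it is explosive,
whether it is recurrent, and whether it is positive recurrent. In the last case
its stationary probabilities can be computed to any precision.
\end{corollary}

\begin{proof}
For decisiveness, apply part 2 to the regular set $T\cup\Av(T)$.

The jump chain of a continuous-time ROC-MC is a ROC-MC. Recurrence means that
the jump chain reaches $T=\{x\}$ almost surely from every successor of $x$.
Given recurrence, part 3 with $c=1/\lambda$ decides whether the mean return
time $\mu_x$ is finite, and approximates it. The stationary probability of $x$
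is $1/(\lambda(x)\mu_x)$.

The explosion time $\eta$ satisfies
$\Exp[e^{-\eta}]=\Exp\big[\prod_t\lambda(X_t)/(1+\lambda(X_t))\big]$. Divert
each step of the jump chain from $x$ to a fresh state with probability
$1/(1+\lambda(x))$. Then $\Exp[e^{-\eta}]$ is the probability of never being
diverted, and part 2 decides whether it is $0$.
\end{proof}

\subsection{Supermartingales from Formal Solutions}\label{sec:mart}

Throughout this section, $S\subseteq Q$ is a set that includes no inert
component. We first reduce the matrix $L_S$ to scalar operators.

\begin{lemma}\label{lem:inv}
One can compute non-zero $\Lambda,\Lambda'\in\D$ and matrices $M,M'$ over $\D$
such that $ML_S=\Lambda I$ and $L_SM'=\Lambda'I$. In particular, if $L_Su=g$
and all entries of $g$ are P-recursive, then so are all entries of $u$.
\end{lemma}

\begin{proof}
It suffices to show that $L_S$ is invertible over the skew field of fractions
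of $\D$. We can then compute the inverse by Gaussian elimination and clear its
denominators on the left or on the right. The last claim follows from
$\Lambda u=Mg$.

If $L_S$ is not invertible, then $L_Sz=0$ for some non-zero $z\in\D^S$. Apply
$z$ to the indicator sequence of a single large level. This gives a non-zero
function $u$ on $S\times\Nset$, supported near that level, with $L_Su=0$ on its
support. If $|u|$ is maximal at $x$, then every successor of $x$ has its state
in $S$, and $|u|$ is maximal there too. So the maximizers form a finite set
that is closed under transitions. Their control states include a component that
no edge leaves. This component has no negative cycle, since iterating such a
cycle would leave the finite set. It is therefore inert, a contradiction.
\end{proof}

\begin{lemma}\label{lem:indicial}
Let $\Lambda\in\D$ be non-zero and let $E$ be a scale. There are $d\in\Qset$
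and a non-zero polynomial $J$ such that, for all $\beta$ and $h$,
\[
\Lambda\big(E\,n^\beta\log^hn\big)=J(\beta)\,E\,n^{\beta+d}\log^hn+\text{smaller monomials}.
\]
They are computable if the constants of $E$ are algebraic. In particular, the
order of a non-zero $y\in E\Kset$ with $\Lambda y=0$ is a root of $J$.
\end{lemma}

\begin{proof}
A shift multiplies leading terms by a fixed positive constant and a fixed power
of $n$. So we may assume that $\Lambda$ contains no negative powers of
$\sigma$. Write $E^{-1}\Lambda E=\sum_ia_i(n)(\sigma-1)^i$, where the $a_i$ are
Laurent series in some $n^{-1/p}$, not all zero. We have
\[
(\sigma-1)^i\big(n^\beta\log^hn\big)=\beta(\beta-1)\cdots(\beta-i+1)\,n^{\beta-i}\log^hn+\text{smaller monomials}.
\]
Let $d$ be the largest value of $(\text{order of }a_i)-i$. Then $J$ is the sum,
over the indices $i$ that attain $d$, of the leading coefficient of $a_i$ times
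$\beta(\beta-1)\cdots(\beta-i+1)$. These summands have distinct degrees, so
$J\ne0$.
\end{proof}

The next lemma is the counterpart of the martingale construction
of~\cite{BBEK13}. A state-dependent correction, obtained by inverting $L_S$,
produces a strict drift in all control states at once. This drift absorbs the
error made by truncating a formal solution.

\begin{lemma}\label{lem:mart}
\leavevmode
\begin{enumerate}
\item For every $\gamma$ there is a polynomially bounded function $w$ on
$S\times\Nset$ with $L_Sw\ge n^\gamma$.
\item Let $F$ be a positive formal solution of $L_SF=b$. There are
$n_1\geq\ell$, $K\geq1$ and a function $U$ such that $L_SU\ge b$ at all levels
above $n_1$, and
\[
K^{-1}\lead F_q(n)\;\le\;U(q,n)\;\le\;K\lead F_q(n)\qquad(q\in S,\ n\ge n_1).
\]
If $F$ has algebraic constants and is computable to any order, then $n_1$, $K$
and $U$ are computable.
\end{enumerate}
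\end{lemma}

\begin{proof}
Let $E$ be a scale. Take $M',\Lambda'$ from Lemma~\ref{lem:inv}, and $d,J$ for
$\Lambda'$ and $E$ from Lemma~\ref{lem:indicial}. For an integer $\beta$ with
$J(\beta)\ne0$, define
\[
w_\beta=\operatorname{sign}(J(\beta))\cdot M'\big(E\,n^\beta\,\one\big).
\]
Then $w_\beta=O(E\,n^{\beta+e})$ for a constant $e$ that does not depend on
$\beta$. Since $L_SM'=\Lambda'I$, every entry of $L_Sw_\beta$ equals
\begin{equation}\label{eq:drift}
(|J(\beta)|+o(1))\,E\,n^{\beta+d}.
\end{equation}
Part 1 follows with $E=1$ and $\beta$ large.

For part 2, let $E$ be the scale of $F$. Choose $\beta$ so negative that
$\beta+e$ is below the orders of all $F_q$. Let $F'$ be a truncation of $F$
that keeps all leading terms, and keeps so many terms that each non-zero entry
of $L_S(F-F')$ has order below $\beta+d$. Regard $F'$ as an actual function.
The asymptotic expansion of $L_SF'-b$ is the formal series $-L_S(F-F')$, so
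$L_SF'-b=o(E\,n^{\beta+d})$. Put $U=F'+w_\beta$. By~\eqref{eq:drift},
$L_SU-b$ is eventually positive. Moreover, $U(q,n)/\lead F_q(n)$ converges to a
positive constant. This gives $n_1$ and $K$.

The entries of $U/E$ and of $(L_SU-b)/E$ are finite sums of monomials, each
multiplied by an explicit function of $n^{-1/p}$ that is analytic at $0$. Their
leading terms are known. Taylor's theorem with remainder therefore gives a
computable level beyond which the leading terms dominate.
\end{proof}

Positive formal solutions can be found effectively. The proof of this is linear
algebra on top of Fact~\ref{fact:BT}, and is given in Appendix~\ref{app:list}.

\begin{lemma}\label{lem:list}
Given $b\in\Qset(n)^S$, one can compute a finite, possibly empty, list of
positive formal solutions of $L_SF=b$ with the following properties. Its
members have algebraic constants and are computable to any order. For every
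positive formal solution $F$ there is a member $F'$ with
$\lead F'_q=\lead F_q$ for all $q\in S$.
\end{lemma}

In the other direction, we need to turn actual non-negative solutions into
positive formal ones. Say that a sequence $u$ is \emph{$E$-bounded} if
$u=O(E\,n^\gamma)$ for some $\gamma$, and \emph{$E$-negligible} if this holds
for all $\gamma$. The next two lemmas are proved in Appendix~\ref{app:avg}.

\begin{lemma}\label{lem:avg}
A P-recursive sequence that is not eventually zero is $E$-bounded and not
$E$-negligible for exactly one scale $E$, which we call its scale. For each
scale $E$ there is a linear map $u\mapsto\hat u$ from real $E$-bounded
P-recursive sequences to $E\Kset$ that commutes with $\D$ and has the following
properties.
\begin{enumerate}
\item If $u$ is $E$-negligible, then $\hat u=0$.
\item If $u\ge0$ is not $E$-negligible, then $\hat u>0$, $u=O(\lead\hat u)$,
and $u\neq o(\lead\hat u)$. In particular, $u\to0$ if and only if
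$\lead\hat u\to0$.
\item If $E=1$ and $b\in\Qset(n)$, then $m\,b(n)\,\one[n\equiv j \bmod m]$ is
mapped to $b$.
\end{enumerate}
\end{lemma}

We call $\hat u$ the \emph{average} of $u$ at scale $E$. A sequence can be much
smaller than its average at particular levels. The second lemma provides
infinitely many levels at which this happens for none of a given family of
sequences.

\begin{lemma}\label{lem:simul}
Let $u_1,\dots,u_k$ be non-negative, polynomially bounded P-recursive
sequences. There is $m_1\geq1$ such that the following holds for every multiple
$m$ of $m_1$. Put $v_i(n)=u_i(n)\one[m\mid n]$, and take averages at scale $1$.
Then there are $\delta>0$ and infinitely many multiples $n$ of $m$ at which
$u_i(n)\ge\delta\lead\hat v_i(n)$ for all $i$ with $\hat v_i\ne0$.
\end{lemma}

We shall also use the following observation.

\begin{lemma}\label{lem:prop}
Let $S$ be a component, and let $F$ be a formal solution of $L_SF=b$ with
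$b\ge0$. If $F_q\geq0$ for all $q$ and $F\neq0$, then $F$ is positive.
\end{lemma}

\begin{proof}
All terms on the right of $F_q=b_q+\sum_{r\in S,k}P_{q,k,r}\,\sigma^kF_r$ are
non-negative. So $F_q>0$ whenever $q$ has an edge to some $r\in S$ with
$F_r>0$. The claim follows by strong connectivity.
\end{proof}

\subsection{Bounding the Counter Value $N$}\label{sec:N}

All states of an inert component are divergent. Indeed, a path inside such a
component lowers the counter by less than $|Q|$, so $f(q,n)=0$ for
$n\ge\ell+|Q|$.

Now let $C$ be a component that is not inert, and put $b=L_C\one$. From each of
its configurations the run can leave $C$ or descend to level $\ell$. So $f>0$
on $C$. We also have $L_Cf=b$ above level $\ell$. By Lemma~\ref{lem:inv}, each
$f(q,\cdot)$ with $q\in C$ is P-recursive. A \emph{witness} for $q\in C$ is a
positive formal solution of $L_CF=b$ with $\lead F_q\to0$.

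\begin{lemma}\label{lem:witness}
Let $q\in C$.
\begin{enumerate}
\item If $F$ is a witness for $q$, then $q$ is divergent. More precisely,
$f(q,n)\le K'\lead F_q(n)$ for all $n\ge n_1$, where $K'$ and $n_1$ are
computable if $F$ is on the list of Lemma~\ref{lem:list}.
\item If $f(q,n)\to0$ along the multiples of some $m$, then $q$ is divergent
and has a witness.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, take $U$ and $n_1$ from Lemma~\ref{lem:mart}. Choose $K''\ge1$ such
that $K''U\ge1$ at level $n_1$. Since $b\geq0$, we have $L_C(K''U)\ge b$. Apply
Fact~\ref{fact:super} with $\varphi=K''U$ and $g=b$. The expectation of
$\sum_{t<\tau}b(X_t)$ is the probability that the run leaves $C$ at time
$\tau$. Hence $K''U(x)\ge\Prb_x(\tau<\infty)\ge f(x)$.

For part 2, let $S$ be the component of $(q,0)$ in $\A_m$. Every edge inside
$C\times\Zset_m$ lies on a cycle: extend it to a closed walk in $C$ and repeat
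this walk $m$ times. So a run from $S$ leaves $S$ exactly when its projection
leaves $C$. It follows that $S$ projects onto $C$, that $S$ is not inert, and
that $L_S\one$ is the lift of $b$, which we also denote by $b$. On $S$ we have
\[
L_Sf^\sharp=b^\sharp.
\]
The entries of $f^\sharp$ on $S$ are non-negative, bounded, P-recursive, and
not eventually zero. Let $E$ be the largest of their scales. If $b\neq0$, then
$E=1$, because $b^\sharp\le f^\sharp\le m$. Let $F$ be the average of
$f^\sharp$ at scale $E$. By Lemma~\ref{lem:avg}, $F$ is a non-negative and
non-zero formal solution of $L_SF=b$. By Lemma~\ref{lem:prop}, it is positive.

By assumption, $f^\sharp((q,0),n)\to0$. Thus $\lead F_{(q,0)}\to0$, and $F$ is
a witness for $(q,0)$ in $\A_m$. By part 1, $(q,0)$ is divergent in $\A_m$. The
function $f$ of $\A_m$ takes the value $f(q,n)$ at $((q,0),n)$, whether or not
this configuration is aligned. So $q$ is divergent in $\A$. Repeating the
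construction with $m=1$ now gives a witness for $q$ in $\A$.
\end{proof}

\begin{lemma}\label{lem:N}
The set $W$ of divergent states is computable. Given $\eps>0$, one can compute
$N$ such that $f(q,n)\le\eps$ for all $q\in W$ and $n\ge N$.
\end{lemma}

\begin{proof}
Inert components were treated above. By Lemma~\ref{lem:witness}, a state of any
other component is divergent if and only if it has a witness. In that case it
has a witness on the list of Lemma~\ref{lem:list}. This witness bounds $f(q,n)$
by an explicit function $K'E(n)\,n^\alpha\log^hn$ that tends to $0$, from which
we compute $N$.
\end{proof}

\begin{lemma}\label{lem:visit}
Almost every run whose level tends to infinity visits divergent states
infinitely often.
\end{lemma}

\begin{proof}
Such a run belongs, for some time $s$ and some component $C$, to the event
$B_s$ that from time $s$ on it stays in $C$ and above level $\ell$. There is
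nothing to prove if $C$ is inert, so assume it is not. On $B_s$, for $t\geq s$,
the conditional probability of $B_s$ given $X_0,\dots,X_t$ is $1-f(X_t)$. By
L\'evy's zero-one law,
\begin{equation}\label{eq:levy}
f(X_t)\to0\qquad\text{almost surely on }B_s.
\end{equation}
Apply Lemma~\ref{lem:simul} to the sequences $u_q=f(q,\cdot)$, $q\in C$, with
$m=m_1$. If $q$ is not divergent, then $v_q$ does not tend to $0$, by
Lemma~\ref{lem:witness}(2). By Lemma~\ref{lem:avg}, $\hat v_q\neq0$ and
$\lead\hat v_q$ does not tend to $0$. Being a monomial, $\lead\hat v_q$ is then
eventually at least~$1$. So there are $\delta>0$ and infinitely many levels $n$
such that $f(q,n)\ge\delta$ for all non-divergent $q\in C$.

The counter changes by at most one in each step, so the run visits all but
finitely many of these levels. By~\eqref{eq:levy}, all but finitely many of
these visits take place in a divergent state.
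\end{proof}

\subsection{Analyzing Expected Costs on a Finite Segment}\label{sec:cost}

Assume that $T$ is finite, lies below level $\ell$, and is reached almost
surely from $x_0$. Let $Y$ be the regular set of configurations reachable from
$x_0$ without an earlier visit to $T$. Then $T$ is reached almost surely from
every $x\in Y$. Let $u(x)$ be the expected cost of reaching $T$ from $x\in Y$,
and set $u=0$ outside $Y$.

For a period $m$ of $Y$, let $R_m$ be the set of states $(q,j)$ of $\A_m$ such
that $(q,n)\in Y$ for all large $n\equiv j\pmod m$. No edge leaves $R_m$. It
includes no inert component, since $T$ is unreachable from high levels of such
a component. We lift $c$ to $\A_m$, and we identify configurations of $\A$ with
their aligned lifts.

\begin{lemma}\label{lem:poly}
Suppose that $u(x_0)<\infty$, and let $m$ be a period of $Y$. On $R_m$, the
entries of $u^\sharp$ are P-recursive and polynomially bounded. Their averages
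at scale $1$ form a positive formal solution of $L_{R_m}F=c$.
\end{lemma}

\begin{proof}
The function $u$ is finite on $Y$, and $L_{R_m}u^\sharp=c^\sharp$. So the
entries of $u^\sharp$ are P-recursive, by Lemma~\ref{lem:inv}. Once they are
known to be polynomially bounded, Lemma~\ref{lem:avg} gives a non-negative
formal solution $F$. It is positive because $F\ge c$.

Suppose that they are not polynomially bounded. Choose a component
$S\subseteq R_m$ on which $u^\sharp$ is not polynomially bounded, such that
$u^\sharp$ is polynomially bounded on all other components reachable from $S$.
For an aligned configuration $x$ of $S$, let $g(x)$ be $c(x)$ plus the
contribution to $u(x)$ of the successors of $x$ outside $S$. Then
$g\le n^\gamma$ for some $\gamma$, and $L_Su^\sharp$ is polynomially bounded.

Let $E$ be the largest scale of an entry of $u^\sharp$ on $S$. It grows faster
than every polynomial. By Lemmas~\ref{lem:avg} and~\ref{lem:prop}, averaging at
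scale $E$ gives a positive formal solution of $L_SF=0$. By
Lemma~\ref{lem:mart}, there are $n_1$, a function $U>0$ that grows faster than
every polynomial in each state, and a polynomially bounded function $w$, such
that $L_SU\ge0$ and $L_Sw\ge n^\gamma\geq g$ above level $n_1$.

Let $K$ bound $|w|$ and $u$ at level $n_1$. For $\eps>0$ put
$\varphi=w+\eps U+K$. Then $L_S\varphi\ge n^\gamma$ above level $n_1$. We claim
that $\varphi\ge0$. Since $\varphi\to\infty$, it attains its minimum. A
negative minimum would lie above level $n_1$, and there we would have
$L_S\varphi\le0$, which is impossible.

Let $\tau$ be as in Fact~\ref{fact:super}. By the strong Markov property and
that fact, every aligned $x$ in $S$ above level $n_1$ satisfies
\[
u(x)\;\le\;K+\Exp_x\Big[\sum_{t<\tau}g(X_t)\Big]\;\le\;2K+w(x)+\eps U(x).
\]
Letting $\eps\to0$ shows that $u^\sharp$ is polynomially bounded on $S$, a
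contradiction.
\end{proof}

\begin{lemma}\label{lem:cost}
It is decidable whether $u(x_0)<\infty$. If so, $u(x_0)$ can be computed to any
precision.
\end{lemma}

\begin{proof}
Let $m$ be a period of $Y$, and suppose that $L_{R_m}F=c$ has a positive formal
solution. Take $U$ and $n_1$ from Lemma~\ref{lem:mart}. Increase $n_1$ so that
it is at least the level of $x_0$, and so that every configuration of $Y$ from
level $n_1$ on has its state in $R_m$. Let $B$ be the finite set of
configurations of $Y$ with level at most $n_1$.

For $N>n_1$, stop the run at the first time $\tau_N$ at which it is in $T$ or
at level $N$. For $x\in B$ define
\[
a_N(x)=\Exp_x\Big[\sum_{t<\tau_N}c(X_t)\Big],\qquad
p_N(x)=\Prb_x(X_{\tau_N}\notin T),\qquad
e_N(x)=\Exp_x\big[U(X_{\tau_N})\one[X_{\tau_N}\notin T]\big].
\]
These are finite, and they are computable from the finite chain on the levels
up to $N$. Since $T$ is reached almost surely, $p_N(x)\to0$ and
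$a_N(x)\uparrow u(x)$ as $N\to\infty$.

Let $u_t$ be the expected cost accumulated before $T$ within $t$ steps, and let
$K_t=\max_Bu_t<\infty$. By Fact~\ref{fact:super}, $u_t(y)\le U(y)+K_t$ for all
$y\in Y$ at level $N$. Hence
\[
u_t(x)\le a_N(x)+e_N(x)+p_N(x)K_t\qquad(x\in B).
\]
If $\max_Bp_N\le\frac12$, this gives $K_t\le2\max_B(a_N+e_N)$ for all $t$.
Letting $t\to\infty$, we obtain
\begin{equation}\label{eq:cost}
a_N(x_0)\;\le\;u(x_0)\;\le\;a_N(x_0)+e_N(x_0)+2p_N(x_0)\max_B(a_N+e_N).
\end{equation}
In particular $u(x_0)<\infty$. Together with Lemma~\ref{lem:poly}, this shows
that $u(x_0)$ is finite if and only if $L_{R_m}F=c$ has a positive formal
solution. Lemma~\ref{lem:list} decides this.

To approximate a finite $u(x_0)$, enumerate all triples consisting of a period
$m$, a solution on the list for $R_m$, and a level $N>n_1$ with
$\max_Bp_N\le\frac12$. Evaluate~\eqref{eq:cost} for each triple, and stop when
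the two bounds are within $\eps$. The result is correct, so it remains to show
that the search halts.

By Lemma~\ref{lem:poly}, the sequences $u(q,\cdot)$ are P-recursive and
polynomially bounded. Apply Lemma~\ref{lem:simul} to them, and let $m$ be a
multiple of $m_1$ that is a period of $Y$. The list for $R_m$ contains a
solution with the same leading monomials as the average of $u^\sharp$. For the
corresponding $U$, Lemmas~\ref{lem:mart} and~\ref{lem:simul} give a constant
$K$ and infinitely many multiples $N$ of $m$ such that $U\le Ku$ on all
configurations of $Y$ at level $N$. For these $N$ and all $x\in B$,
\[
e_N(x)\;\le\;K\,\Exp_x[u(X_{\tau_N})]\;=\;K\,(u(x)-a_N(x))\;\longrightarrow\;0 .
\]
So the gap in~\eqref{eq:cost} tends to $0$ along these $N$.
\end{proof}

\section{Conclusions}

For one-counter Markov chains with polynomial weights, reachability
probabilities are computable, and almost-sure reachability and decisiveness are
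decidable. So is the finiteness of the expected time to a finite target that is
reached almost surely. No assumption is needed on how the control states
communicate at high counter values.

Several problems remain. We have not bounded the running time of our
algorithms. In particular, the unfolding in Theorem~\ref{thm:main} can be slow
for null recurrent chains. Our results do not decide whether a reachability
probability is at least a given rational number strictly between $0$ and $1$.
Finally, we treat Markov chains only, whereas~\cite{BBEK13} treats MDPs and
games with constant probabilities. Our averaging argument depends on linear
recurrences. Optimal strategies can be aperiodic even for constant
probabilities~\cite{GLMOW26}, so an extension to MDPs will need a further idea.

\appendix
\section{Appendix}

\subsection{Limiting Probabilities Do Not Determine Termination}\label{app:example}

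\begin{example}
Consider a chain with control states $\uparrow$ and $\downarrow$, target
$T=\{(\downarrow,0)\}$, and a parameter $s\in\{1,2\}$. Outside $T$, its
transitions have the following weights:
\[
\begin{array}{ll}
(\uparrow,n)\to(\uparrow,n+1):\ \ n+3,\qquad & (\uparrow,n)\to(\downarrow,n):\ \ 1,\\[2pt]
(\downarrow,n)\to(\downarrow,n-1):\ \ n+1, & (\downarrow,n)\to(\uparrow,n):\ \ s.
\end{array}
\]
For both values of $s$, the limiting chain moves up forever in state $\uparrow$
and down forever in state $\downarrow$. The target is reachable from every
configuration. So almost every run either reaches $T$ or tends to infinity.

Let $s=2$. Direct substitution shows that
\[
U(\uparrow,n)=\frac1{n+2},\qquad U(\downarrow,n)=\frac2{n+2}
\]
defines a martingale until $T$ is reached. It is bounded, equals $1$ on $T$,
and tends to $0$ at infinity. Hence $U$ is exactly the termination probability,
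and both states are divergent.

Let $s=1$, and let $H_n$ be the $n$th harmonic number. Now
\[
U(\uparrow,n)=H_{n+1},\qquad U(\downarrow,n)=H_{n+1}-\frac{n+3}{n+2}
\]
defines a martingale until $T$ is reached. It is bounded below, so it converges
almost surely. Since $U\to\infty$ with the level, the run almost surely does
not tend to infinity. So this chain terminates almost surely.
\end{example}

\subsection{Averaging P-recursive Sequences}\label{app:avg}

A \emph{trigonometric sum} is a finite linear combination $a=\sum c_\chi\chi$
of distinct characters. The \emph{logarithmic mean} of a sequence $a$ is
\[
\mathcal M(a)=\lim_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac{a(n)}n .
\]

\begin{lemma}\label{lem:mean}
Every character $\chi\neq1$ has $\mathcal M(\chi)=0$. Consequently, a non-zero
trigonometric sum $a$ does not tend to $0$. If moreover $a$ differs by $o(1)$
from a non-negative sequence, then its coefficient $c_1$ is positive.
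\end{lemma}

\begin{proof}
Let $A_N$ be the $N$th logarithmic average of $\chi$. We have
$\chi(n+1)=\zeta\chi(n)+o(1)$, and shifting a bounded sequence changes its
$N$th average by $o(1)$. So $(1-\zeta)A_N\to0$, which settles the case
$\zeta\ne1$.

If $\zeta=1$, then $\chi(n)=e^{\ii\omega(n)}$, where
$x\omega'(x)=\theta+\sum_\xi\xi a'_\xi x^\xi$ is eventually monotone and
bounded away from $0$. Integration by parts shows that
$\int^Ne^{\ii\omega(x)}dx/x$ is bounded. The derivative of the integrand is
absolutely integrable at infinity, so the integral differs from
$\sum_{n\le N}\chi(n)/n$ by $O(1)$. Thus $A_N\to0$.

Characters form a group, so $c_\chi=\mathcal M(a\bar\chi)$ for every $\chi$.
Hence $a\to0$ forces all coefficients to vanish. If $a$ is non-negative up to
$o(1)$, then $|c_\chi|\le\mathcal M(|a|)=\mathcal M(a)=c_1$ for all $\chi$.
So $c_1>0$ unless $a=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
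Let $u$ be P-recursive and not eventually zero. Write $u=\sum\gamma_ju_j$ in
the basis of Fact~\ref{fact:BT}. Let $E$ be the largest scale $E_j$ with
$\gamma_j\neq0$. The terms of smaller scale are $E$-negligible. Collecting the
others gives an asymptotic expansion
\begin{equation}\label{eq:exp}
u(n)\sim E(n)\sum_{\alpha,h}a_{\alpha,h}(n)\,n^\alpha\log^hn ,
\end{equation}
where the $a_{\alpha,h}$ are trigonometric sums over finitely many characters.
They are not all zero, because the $y_j$ are linearly independent. Let $\mu$ be
the largest monomial $E\,n^\alpha\log^hn$ with a non-zero coefficient $a$. Then
\begin{equation}\label{eq:top}
u=\mu\cdot(a+o(1)).
\end{equation}
By Lemma~\ref{lem:mean}, $u=O(\mu)$ and $u\ne o(\mu)$. So $E$ is the scale of
$u$.

It follows that, for any scale $E$, every $E$-bounded P-recursive sequence has
an expansion~\eqref{eq:exp}. The expansion is unique by Lemma~\ref{lem:mean},
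and it is zero exactly when $u$ is $E$-negligible. Define
\[
\hat u=E\sum_{\alpha,h}\mathcal M(a_{\alpha,h})\,n^\alpha\log^hn .
\]
In other words, keep the terms with character $1$. This map is linear, and it
sends real sequences to real series. Shifts and multiplication by rational
functions send terms with character $\chi$ to terms with the same character. So
the map commutes with $\D$.

Property 1 is now clear. For property 2, the coefficient $a$
in~\eqref{eq:top} is non-negative up to $o(1)$. So $\mathcal M(a)>0$ by
Lemma~\ref{lem:mean}, which means that $\hat u>0$ and $\lead\hat u=\mu$. The
last claim of property 2 holds because a monomial either tends to $0$ or is
eventually bounded away from $0$. Property 3 follows from
$m\,\one[n\equiv j\bmod m]=\sum_{\zeta^m=1}\zeta^{\,n-j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simul}]
Let $\Gamma$ be the group generated by the finitely many characters that occur
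in the expansions~\eqref{eq:exp} of the $u_i$ at scale $1$. Its torsion
subgroup is finite, and consists of characters $\zeta^n$ with $\zeta$ a root of
unity. Let $m_1$ be the order of this subgroup, and let $m$ be a multiple of
$m_1$.

Substituting $mn$ for $n$ turns each character into a constant multiple of a
character. Dropping the constant defines a homomorphism on $\Gamma$. Its kernel
consists of the characters $\zeta^n\in\Gamma$ with $\zeta^m=1$, and so it is
exactly the torsion subgroup. The image $\Gamma'$ is therefore a free abelian
group. Trigonometric sums over $\Gamma'$ form a ring of Laurent polynomials,
which has no zero divisors.

The expansion of $v_i$ is obtained from that of $u_i$ by multiplying each
coefficient by $\one[m\mid n]$. Suppose $\hat v_i\ne0$. As in the previous
proof, $\mu_i=\lead\hat v_i$ is the largest monomial whose coefficient $a_i$ in
the expansion of $u_i$ does not vanish identically on the multiples of $m$. On
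these multiples, $u_i=\mu_i\cdot(a_i+o(1))$.

Each $a_i(mn)$ is a non-zero trigonometric sum over $\Gamma'$, hence so is
their product. By Lemma~\ref{lem:mean}, the product does not tend to $0$. All
factors are bounded. So there are $\delta>0$ and infinitely many $n$ with
$|a_i(mn)|\ge2\delta$ for all these $i$ simultaneously. Since $u_i\ge0$, we get
$u_i(mn)\ge\delta\mu_i(mn)$ for all sufficiently large such $n$.
\end{proof}

\subsection{Computing Positive Formal Solutions}\label{app:list}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Take $M$ and $\Lambda$ from Lemma~\ref{lem:inv}. Every formal solution of
$L_SF=b$ satisfies $\Lambda F=Mb$. The entries of $Mb$ are rational functions,
so we can compute a non-zero $\Lambda_0\in\D$ that annihilates all of them.
Then every $F_q$ is annihilated by $\Lambda_1=\Lambda_0\Lambda$.

Multiply $\Lambda_1$ by a power of $\sigma$ and apply Fact~\ref{fact:BT}. Only
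finitely many scales $E$ can carry a non-zero formal solution, and we can list
them. If $b\ne0$, we keep only $E=1$. Fix one of these scales. Each $F_q$ lies
in the finite-dimensional real space $V$ spanned by the real and imaginary
parts of those $y_j$ with $E_j=E$ and $\chi_j=1$. We regard $F$ as an element
of $V^S$ with unknown real coordinates.

For every non-zero entry $G$ of $L_S$, compute a non-zero $G'\in\D$ such that
$G'G$ is a left multiple of $\Lambda_1$. Then $G'$ annihilates $GV$. Let
$\Lambda_2$ be a non-zero common left multiple of all these $G'$ and of
annihilators of the entries of $b$. For every $F\in V^S$, the operator
$\Lambda_2$ annihilates each entry of $L_SF-b$. By Lemma~\ref{lem:indicial},
such an entry is either zero or has its order among the roots of a computable
polynomial. So the equation $L_SF=b$ is equivalent to the vanishing of finitely
many computable coefficients. These are linear equations in the unknown
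coordinates.

By Lemma~\ref{lem:indicial} applied to $\Lambda_1$, the leading monomial of a
non-zero element of $V$ lies in a computable finite set. Go through all ways of
assigning one such monomial to each $q\in S$. Requiring that $F_q$ is positive
with the assigned leading monomial adds finitely many linear equations and one
strict linear inequality. The resulting system has real algebraic coefficients.
So we can decide whether it is solvable, and compute an algebraic solution if
it is. The list contains one solution for each solvable assignment.
\end{proof}

\end{document}
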